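\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}\def\tg{{\mathfrak t}}
\def\z{{\mathfrak z}}\def\ag{{\mathfrak a}}\def\n{{\mathfrak n}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Hyperbolic almost complex manifolds and the index]{Homogeneous Kobayashi-hyperbolic almost complex manifolds and the index of a Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected Lie group carries a left-invariant Kobayashi-hyperbolic almost complex structure if and only if it has an open coadjoint orbit. This is a special case of a sharp inequality that involves the index of a Lie algebra and holds for every Lie group action on a hyperbolic complex or almost complex manifold.
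\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of real dimension $2n$ with a smooth almost complex structure $J$. Chains of $J$-holomorphic discs define the Kobayashi pseudodistance $K_M$ (see \cite{KO}), and $M$ is \emph{Kobayashi-hyperbolic}, or simply \emph{hyperbolic}, if $K_M$ separates points. A hyperbolic manifold contains no \emph{entire curves}, that is, no non-constant holomorphic maps $\CC\to M$. Its automorphism group $\Aut(M)$ is a Lie group with compact isotropy subgroups (see \cite{K1}, \cite{K2}).

For integrable $J$ much is known about this group. Its dimension is at most $n^2+2n$, and the manifolds for which it is at least $n^2-1$ have been classified (see \cite{I1}). Isaev went below this value for homogeneous manifolds in \cite{I2}, \cite{I3}, \cite{I4}. That work depends on the solution of a problem of Kobayashi: by Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP} and Nakajima \cite{N}, every homogeneous hyperbolic complex manifold is an affinely homogeneous Siegel domain. In particular, it is contractible and can be viewed as a solvable Lie group with a left-invariant complex structure.

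The proofs of this structure theorem use integrability throughout. Non-integrable homogeneous hyperbolic manifolds do exist, for example the model domains of \cite{GS}, \cite{L}, but we know of no general description of the groups that carry them. The purpose of this paper is to give one.

Let $\g$ be a real Lie algebra. For $\psi\in\g^*$ put $\omega_\psi(x,y):=\psi([x,y])$ and $\g_\psi:=\ker\omega_\psi$. The \emph{index} of $\g$ is
$$
\ind\g:=\min_{\psi\in\g^*}\dim\g_\psi ,
$$
the smallest codimension of a coadjoint orbit. Algebras of index zero are called \emph{Frobenius} (see \cite{O}).

\begin{theorem}\label{main}
For a connected Lie group $G$ with Lie algebra $\g$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $G$ has a left-invariant hyperbolic almost complex structure;
\item[{\rm (ii)}] $G$ has a left-invariant almost complex structure without entire curves;
\item[{\rm (iii)}] $\g$ is Frobenius, i.e., $G$ has an open coadjoint orbit.
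\end{itemize}
\end{theorem}

Thus hyperbolicity forces the existence of an invariant exact symplectic form, although none is assumed. It does not force solvability or contractibility: the connected affine groups of $\RR^k$ and $\CC^k$ have Frobenius Lie algebras.

Theorem \ref{main} is a special case of the next result, where no homogeneity is required. For $p\in M$ we denote by $\g_p$ the isotropy subalgebra at $p$.

\begin{theorem}\label{ineq}
Let $G$ be a connected Lie group with Lie algebra $\g$.
\begin{itemize}
\item[{\rm (1)}] If $G$ acts by automorphisms on an almost complex manifold $M$ of real dimension $2n$ without entire curves, then for every $p\in M$
\begin{equation}\label{key}
\dim\g+\ind\g\ \le\ 2n+\dim\g_p+\ind\g_p .
\end{equation}
More precisely, on an arbitrary almost complex manifold, every point where {\rm (\ref{key})} fails lies on an entire curve that is an orbit of a two-dimensional commutative subgroup.
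\item[{\rm (2)}] The group $G$ acts freely on some hyperbolic almost complex manifold of real dimension $2n$ if and only if $2n\ge\dim\g+\ind\g$.
\end{itemize}
\end{theorem}

For example, a semisimple group can act on a hyperbolic manifold with a discrete stabilizer only if $n$ is at least the complex dimension of a Borel subalgebra of $\g^{\CC}$. For locally free actions, (\ref{key}) is a familiar property of Hamiltonian actions, so on bounded domains it follows from the existence of the Bergman metric. A general hyperbolic manifold comes with no such symplectic form, and as far as we know (\ref{key}) is new for complex manifolds as well. Part (2) should be compared with Winkelmann's realization \cite{W} of every connected Lie group as the automorphism group of a hyperbolic complex manifold.

For transitive actions with compact isotropy more can be said.

\begin{theorem}\label{torus}
Let $G$ be a connected Lie group, $H$ a compact subgroup, and $T$ a maximal torus of $H$, with Lie algebra $\tg$. If $G/H$ has an invariant almost complex structure without entire curves, then $\tg=\g_\psi$ for some $\psi\in\g^*$. Moreover, $\ind\g=\dim T$, so equality holds in {\rm (\ref{key})}.
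\end{theorem}

This leads to a complete answer for two further classes of groups. The second part below extends a theorem of Hano \cite{Ha} to almost complex manifolds.

\begin{theorem}\label{classes}
Let a connected Lie group $G$ act effectively on $M=G/H$, where $H$ is compact.
\begin{itemize}
\item[{\rm (1)}] If $G$ is solvable and $H$ is connected, then $M$ has an invariant hyperbolic almost complex structure if and only if $\h=\g_\psi$ for some $\psi\in\g^*$.
\item[{\rm (2)}] If $G$ is unimodular, then every invariant hyperbolic almost complex structure on $M$ is integrable and makes $M$ a bounded symmetric domain.
\end{itemize}
\end{theorem}

The main tool is Proposition \ref{bilinear}, a statement on real bilinear maps proved by resolution of singularities and a parity argument. It produces a vector $x$ with $[x,Jx]=0$, and hence an entire curve, without solving any differential equation. Theorems \ref{main} and \ref{ineq} are proved in Section \ref{first}, and Theorems \ref{torus} and \ref{classes} in Section \ref{second}.

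Two questions are not settled here. For non-commutative $H^\circ$, Theorem \ref{torus} gives an invariant symplectic form on $G/T$ and not on $G/H$. Also, we decide which individual left-invariant structures are hyperbolic only in real dimension four; this is done in the appendix.

\section{Preliminaries on Hyperbolicity and Bilinear Maps}

We write $\zeta=s+it$ for the coordinate in $\CC$ and $\Delta$ for the unit disc. A map $f$ is holomorphic if $f_t=Jf_s$. Given a Hermitian metric on the target, we put $|f'|:=|f_s|$.

We begin with a sufficient condition for hyperbolicity. It is a version of a known argument, which combines Brody's rescaling \cite{Br} with Gromov's condition of a bounded primitive \cite{Gr}; see \cite{Bi} for the almost complex setting.

\begin{lemma}\label{tame}
Let $P$ be an almost complex manifold with a complete Hermitian metric and $G$ a group of isometric automorphisms of $P$. Let $M\subset P$ be a $G$-invariant domain contained in $G\cdot C$ for a compact set $C$. Suppose that a $1$-form $\alpha$ on $P$ and a constant $c>0$ satisfy
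$$
|\alpha|\le c,\qquad d\alpha(u,Ju)\ge|u|^2
$$
at all points of $\overline M$. Then $M$ is hyperbolic.
\end{lemma}

\begin{proof}
It suffices to bound $|f'(0)|$ uniformly over holomorphic maps $f:\Delta\to M$. Indeed, composing with automorphisms of $\Delta$ then shows that all such maps are uniformly Lipschitz for the Poincar\'e distance, so $K_M$ dominates a multiple of the Riemannian distance.

Suppose that $|f_j'(0)|\to\infty$. We may assume that each $f_j$ is defined near $\overline\Delta$. Let the function $(1-|\zeta|)|f_j'(\zeta)|$ attain its maximum $m_j$ at $\zeta_j$, so that $m_j\to\infty$. The maps
$$
F_j(\zeta):=f_j\bigl(\zeta_j+\zeta/|f_j'(\zeta_j)|\bigr),\qquad |\zeta|<m_j/2,
$$
satisfy $|F_j'|\le2$ and $|F_j'(0)|=1$. After composing with elements of $G$ we have $F_j(0)\in C$. By completeness, the images of any fixed disc stay in a compact set. A sequence of $J$-holomorphic maps with this property and with bounded derivatives has a subsequence converging in $C^\infty_{\rm loc}$ (see \cite[Appendix B.4]{MS}). We obtain a holomorphic map $f:\CC\to P$ with image in $\overline M$ and $|f'(0)|=1$.

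Set $a(r):=\int_{|\zeta|<r}|f'|^2>0$ and $l(r):=\int_{|\zeta|=r}|f'|\,|d\zeta|$. Stokes' formula gives $a(r)\le c\,l(r)$, and the Cauchy--Schwarz inequality gives $l(r)^2\le2\pi r\,a'(r)$. Hence
$$
\frac1{a(1)}\ge\int_1^\infty\frac{a'(r)}{a(r)^2}\,dr\ge\int_1^\infty\frac{dr}{2\pi c^2r}=\infty,
$$
which is absurd.
\end{proof}

Entire curves will come from the following observation. For an action of $G$ on $M$ and $p\in M$, let $\tau:\g\to T_pM$ be the differential of the orbit map. Its kernel is $\g_p$.

\begin{lemma}\label{flat}
Let $G$ act on $M$ by automorphisms. If $x,y\in\g$ satisfy $[x,y]=0$ and $\tau(y)=J\tau(x)\ne0$, then $f(s+it):=\exp(sx+ty)\,p$ is an entire curve.
\end{lemma}

\begin{proof}
Put $g:=\exp(sx+ty)$. Since $x$ and $y$ commute, $f_s=g_*\tau(x)\ne0$ and $f_t=g_*\tau(y)=Jf_s$.
\end{proof}

We now come to the main tool. We use elimination of indeterminacy, due to Hironaka \cite{Hi} (see also \cite[Chapter 3]{Ko}): if $X$ is a smooth variety over a field of characteristic zero and $\varphi$ is a rational map from $X$ to a projective space, then there are a smooth variety $X'$ and a projective birational morphism $\sigma:X'\to X$ such that $\varphi\circ\sigma$ is a morphism.

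\begin{proposition}\label{bilinear}
Let $E,F,W$ be finite-dimensional real vector spaces and $\beta:E\times F\to W$ a bilinear map. Suppose that there is a linear map $A:E\to F$ with
$$
\beta(x,Ax)\ne0\quad\text{for all } x\in E\setminus\{0\}.
$$
Then for some $\psi\in W^*$ the map
$$
L_\psi:E\to F^*,\qquad L_\psi x:=\psi(\beta(x,\cdot)),
$$
is injective.
\end{proposition}

\begin{proof}
Assume that no $L_\psi$ is injective; in particular $E\neq0$, and so $W\ne0$. The entries of the matrix of $L_\psi$ are linear in $\psi$, and its minors of order $\dim E$, if any, vanish identically. Hence it has a non-zero kernel over the field of rational functions on $W^*$. Clearing denominators, we find a polynomial map $v:W^*\to E$, not identically zero, with
$$
L_\psi v(\psi)=0\quad\text{for all }\psi\in W^* .
$$

Eliminate the indeterminacy of $\psi\mapsto[v(\psi)]\in\PP(E)$ over $\RR$ and pass to real points. This gives a smooth manifold $Y$ without boundary, of the same dimension as $W$, a proper smooth map $\sigma:Y\to W^*$, and a smooth map $\kappa:Y\to\PP(E)$. There is a non-empty Zariski open set $U\subset\{v\ne0\}$ over which $\sigma$ is a diffeomorphism, and $\kappa=[v\circ\sigma]$ on $\sigma^{-1}(U)$. The complement of $\sigma^{-1}(U)$ lies in a subvariety of lower dimension, so $\sigma^{-1}(U)$ is dense in $Y$. By continuity,
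\begin{equation}\label{kernel}
L_{\sigma(y)}x=0\quad\text{whenever }\kappa(y)=[x].
\end{equation}

Fix inner products on $E$ and $W$ and define a smooth map
$$
\mu:\PP(E)\to W^*,\qquad \mu([x]):=\frac{\langle\beta(x,Ax),\,\cdot\,\rangle}{|x|^2}.
$$
Consider
$$
\Sigma:Y\times[0,1]\to W^*,\qquad\Sigma(y,r):=\sigma(y)-r\,\mu(\kappa(y)).
$$
Since $\mu$ is bounded and $\sigma$ is proper, $\Sigma$ is proper.

We claim that $\Sigma(\cdot,1)$ has a zero. Otherwise its image, which is closed, misses a ball around the origin. By Sard's theorem this ball contains a point $q\in U$ that is a regular value of $\Sigma$. It is also a regular value of the restriction of $\Sigma$ to $Y\times\{0,1\}$, where it has exactly one preimage, namely $(\sigma^{-1}(q),0)$. Thus $\Sigma^{-1}(q)$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible.

Choose $y$ with $\sigma(y)=\mu(\kappa(y))$ and write $\kappa(y)=[x]$ with $|x|=1$. By (\ref{kernel}),
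$$
0=(L_{\sigma(y)}x)(Ax)=\mu([x])\bigl(\beta(x,Ax)\bigr)=|\beta(x,Ax)|^2,
$$
contrary to the hypothesis.
\end{proof}

\begin{remark}
One cannot in general choose $\psi$ with $\psi(\beta(x,Ax))>0$ for all $x\neq0$, so a separation argument does not prove the proposition. An example is multiplication in $E=F=W=\CC$ with $A$ the identity.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{ineq}}\label{first}

We start with Part (1) of Theorem \ref{ineq}. Fix $p\in M$ and suppose that no entire curve of the form described in Lemma \ref{flat} passes through $p$. We must prove (\ref{key}).

Write $\h:=\g_p$, $V:=\tau(\g)$ and $m:=\dim V=\dim\g-\dim\h$. The subspace $V\cap JV$ has codimension at most $2n-m$ in $V$. Choose $E_1\subset\g$ mapped isomorphically onto $V\cap JV$ by $\tau$, and let $A_1:E_1\to E_1$ correspond to $J$.

Next, choose $\varphi\in\h^*$ with $\dim\h_\varphi=\ind\h$ and a complement $E_0$ to $\h_\varphi$ in $\h$. The form $\omega_\varphi$ is symplectic on $E_0$. Hence there is a linear map $A_0:E_0\to E_0$ with $\varphi([x,A_0x])>0$ for $x\in E_0\setminus\{0\}$.

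Put $E:=E_0\oplus E_1$ and $A:=A_0\oplus A_1$. We claim that
\begin{equation}\label{nonzero}
[x,Ax]\ne0\quad\text{for all }x\in E\setminus\{0\}.
\end{equation}
For $x\in E_0$ this holds by the choice of $A_0$. For $x\notin E_0$ we have $\tau(Ax)=J\tau(x)\ne0$, so $[x,Ax]=0$ would give an entire curve by Lemma \ref{flat}.

Apply Proposition \ref{bilinear} to the bracket $E\times\g\to\g$. It yields $\psi\in\g^*$ with $E\cap\g_\psi=0$. Therefore
$$
\ind\g\le\dim\g_\psi\le\codim E\le\ind\h+2n-m,
$$
which is (\ref{key}).

We turn to Part (2). Necessity is Part (1) with $\g_p=0$. For sufficiency we use a cross-section in $T^*G$, as is customary for Hamiltonian actions. Choose $\psi\in\g^*$ with $\dim\g_\psi=\ind\g$ and a subspace $S\subset\g^*$ that restricts isomorphically onto $(\g_\psi)^*$. Let $\theta$ be the left-invariant Maurer--Cartan form of $G$. On the Lie group $P:=G\times S$ define
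$$
\alpha_{(g,\lambda)}:=(\psi+\lambda)\circ\theta .
$$
Identify all tangent spaces of $P$ with $\g\oplus S$ by left translations. At the point $(g,\lambda)$ the form $d\alpha$ equals
$$
\Omega_\lambda\bigl((x,u),(y,w)\bigr)=u(y)-w(x)-(\psi+\lambda)([x,y]).
$$

The form $\Omega_0$ is non-degenerate. Indeed, let $(x,u)$ lie in its kernel. Taking $w=0$ gives $u=\omega_\psi(x,\cdot)$. Hence $u$ vanishes on $\g_\psi$, so $u=0$ and $x\in\g_\psi$. Taking $y=0$ gives $w(x)=0$ for all $w\in S$, so $x=0$.

Choose a complex structure $J$ on $\g\oplus S$ compatible with $\Omega_0$ and put $|\xi|^2:=\frac12\Omega_0(\xi,J\xi)$. Extend both to $P$ by left translations; the resulting Hermitian metric is complete. If $B\subset S$ is a small ball around the origin, then $\Omega_\lambda(\xi,J\xi)\ge|\xi|^2$ for $\lambda\in\overline B$, and $\alpha$ is bounded on $G\times\overline B$. By Lemma \ref{tame}, the manifold $M:=G\times B$ is hyperbolic. Its real dimension is $\dim\g+\ind\g$, and $G$ acts on it freely. Products of $M$ with polydiscs give all greater dimensions. This proves Theorem \ref{ineq}.

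In Theorem \ref{main}, the implication (i)$\Rightarrow$(ii) is immediate. Inequality (\ref{key}) with $M=G$ gives (ii)$\Rightarrow$(iii). If (iii) holds, then $S=0$ in the above construction, so $M=G$ and we obtain (i). \qed

\begin{remark}
Here is an explicit example. On the group of maps $\zeta\mapsto z\zeta+w$, where $(z,w)\in\CC^*\times\CC$, the forms $\theta_1:=dz/z$ and $\theta_2:=dw/z$ are left-invariant. Define $J$ by
$$
\theta_1(Ju)=-\overline{\theta_2(u)},\qquad\theta_2(Ju)=\overline{\theta_1(u)}.
$$
For $\alpha:=-\operatorname{Re}\theta_2$ we have $d\alpha(u,Ju)=|\theta_1(u)|^2+|\theta_2(u)|^2$. By Lemma \ref{tame}, $J$ is a homogeneous hyperbolic structure on $\CC^*\times\CC$. By \cite{N}, no such structure on this manifold is integrable.
\end{remark}

\section{Proofs of Theorems \ref{torus} and \ref{classes}}\label{second}

We first prove Theorem \ref{torus}. Fix an $\Ad H$-invariant inner product on $\g$ and write orthogonally
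$$
\g=\tg\oplus E_0\oplus E_1,\qquad\h=\tg\oplus E_0 .
$$
Let $A_1:E_1\to E_1$ correspond to $J$ at the base point. Let $A_0:=\ad t_0|_{E_0}$, where $t_0\in\tg$ is regular in $\h$. For $x\in E_0\setminus\{0\}$ we have
$$
\langle t_0,[x,A_0x]\rangle=|[t_0,x]|^2>0 .
$$
As in Section \ref{first}, it follows that $E:=E_0\oplus E_1$ and $A:=A_0\oplus A_1$ satisfy (\ref{nonzero}). In addition, $A$ now commutes with $\Ad T$.

For $\chi\in\tg^*$ let $\g(\chi)=\g(-\chi)$ be the real part of the sum of the weight spaces in $\g^{\CC}$ with weights $\pm i\chi$. Then
$$
[\g(\chi),\g(\chi')]\subset\g(\chi+\chi')+\g(\chi-\chi').
$$
The centralizer of $\tg$ is $\z:=\g(0)$. We regard $\z^*$ as the space of functionals on $\g$ that vanish on every $\g(\chi)$ with $\chi\ne0$. If $\psi\in\z^*$, then $\tg\subset\g_\psi$, and distinct spaces $\g(\chi)$ are orthogonal with respect to $\omega_\psi$.

Put $E(\chi):=E\cap\g(\chi)$. This space is $A$-invariant, equals $\g(\chi)$ for $\chi\neq0$, and is complementary to $\tg$ in $\z$ for $\chi=0$. Call $\chi$ \emph{good} if $\omega_\psi$ is non-degenerate on $E(\chi)$ for some $\psi\in\z^*$. In that case the same holds for all $\psi$ in a dense open subset of $\z^*$. If $E(\chi)=0$, then $\chi$ is trivially good.

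\begin{lemma}\label{good}
Every $\chi\in\tg^*$ is good.
\end{lemma}

\begin{proof}
{\bf Case (1).} Suppose that $\chi=0$. Then the claim follows from (\ref{nonzero}) and Proposition \ref{bilinear}, applied to the bracket $E(0)\times E(0)\to\z$.

\smallskip
{\bf Case (2).} Suppose that some $\chi\ne0$ is not good. There are finitely many such $\chi$, and we choose one of maximal norm. Then $0,2\chi,4\chi,\dots$ are good. Set
$$
\ag:=\bigoplus_{j\ge0}\g(2j\chi),\qquad V:=\bigoplus_{j\ge0}\g((2j+1)\chi).
$$
Here $\ag$ is a subalgebra, $[\ag,V]\subset V$, $[V,V]\subset\ag$, $V\subset E$, and $AV\subset V$. Let $G_\ag$ be the connected subgroup of $G$ with Lie algebra $\ag$.

Apply Proposition \ref{bilinear} to the bracket $V\times V\to\ag$. It shows that the set $\mathcal N$ of $\varphi\in\ag^*$ for which $\varphi([\cdot,\cdot])$ is non-degenerate on $V$ is non-empty. This set is Zariski open, hence dense, and it is $G_\ag$-invariant.

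Since the even multiples of $\chi$ are good, there is $\psi\in\z^*$ with $\ag_\psi=\tg$. The tangent space at $\psi$ to its coadjoint orbit in $\ag^*$ is the annihilator of $\tg$, which together with $\z^*$ spans $\ag^*$. Thus the action map $G_\ag\times\z^*\to\ag^*$ is a submersion at $(1,\psi)$, and its image meets $\mathcal N$. By invariance, $\mathcal N$ contains an element $\psi'\in\z^*$. The summands of $V$ are $\omega_{\psi'}$-orthogonal, so $\omega_{\psi'}$ is non-degenerate on $\g(\chi)$. This contradicts the choice of $\chi$.
\end{proof}

By Lemma \ref{good}, we have $\g_\psi=\tg$ for all $\psi$ in a dense open subset of $\z^*$. At such a point the action map $G\times\z^*\to\g^*$ is a submersion, for the same reason as above. Hence $\dim\g_\varphi=\dim\tg$ for all $\varphi$ in a non-empty open subset of $\g^*$. Since the minimum of $\dim\g_\varphi$ is attained on a dense set, $\ind\g=\dim T$. Finally, $\ind\h=\dim T$ because $H$ is compact, so equality holds in (\ref{key}). Theorem \ref{torus} is proved.

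\smallskip
We now prove Theorem \ref{classes}, keeping the above notation. Note that
\begin{equation}\label{nil}
x\in\h\ \text{ and }\ \ad x\text{ nilpotent}\quad\Longrightarrow\quad x=0 .
\end{equation}
Indeed, $\ad x$ is also semisimple, so $x$ is central. A central element of $\h$ acts trivially on $M$, and the action is effective.

\smallskip
{\bf Part (1).} Here $H$ is a torus, so necessity follows from Theorem \ref{torus}. Conversely, let $\h=\g_\psi$. As $\g$ is solvable, the elements of $[\g,\g]$ are $\ad$-nilpotent, so $\h\cap[\g,\g]=0$ by (\ref{nil}). We can therefore subtract from $\psi$ a functional vanishing on $[\g,\g]$ to achieve $\psi|_\h=0$. This does not change $\omega_\psi$. The connected group $H$ fixes $\psi$, so $\psi$ defines an invariant $1$-form $\alpha$ on $M$, and $d\alpha$ is symplectic. Since $H$ is compact, there is an invariant almost complex structure $J$ compatible with $d\alpha$. The invariant metric $d\alpha(\cdot,J\cdot)$ is complete, and Lemma \ref{tame} with $P=M$ shows that $J$ is hyperbolic.

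\smallskip
{\bf Part (2).} For $\psi\in\z^*$ let $\Pi(\psi)$ be the Pfaffian of $\omega_\psi$ on $\g/\tg$ with respect to a fixed volume element. By Theorem \ref{torus} and its proof, we can fix $\psi\in\z^*$ with $\Pi(\psi)\ne0$. The connected group $Z$ with Lie algebra $\z$ acts trivially on $\tg$. By unimodularity it acts on $\g/\tg$ with determinant one, so $\Pi$ is $Z$-invariant. Since $\z_\psi=\tg$, the orbit $Z\psi$ is open in the affine space
$$
\mathcal A:=\{\psi'\in\z^*:\psi'|_\tg=\psi|_\tg\}.
$$
Hence the polynomial $\Pi$ is a non-zero constant on $\mathcal A$, that is, $\g_{\psi'}=\tg$ for every $\psi'\in\mathcal A$.

Let $\mathfrak c$ be a commutative ideal of $\g$. By (\ref{nil}) we have $\mathfrak c\cap\tg=0$, so some $\psi'\in\mathcal A$ vanishes on $\mathfrak c\cap\z$. The ideal $\mathfrak c$ is the sum of its intersections with the spaces $\g(\chi)$, so $\psi'$ vanishes on all of $\mathfrak c$. Then $\mathfrak c\subset\g_{\psi'}=\tg$, and $\mathfrak c=0$. Thus $\g$ is semisimple.

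The element of $\g$ dual to $\psi$ under the Killing form has centralizer $\tg$, and in particular lies in $\tg$. Hence $\z=\tg$, so $\tg$ is a Cartan subalgebra and the non-zero spaces $\g(\chi)$ with $\chi\ne0$ are two-dimensional root planes. Let $K\subset G$ be the preimage of a maximal compact subgroup of $\Ad G$ containing $\Ad H$. The group $K$ is connected; denote its Lie algebra by $\mathfrak k$.

Suppose that $\mathfrak k\ne\h$. Then some root plane lies in $\mathfrak k\cap E_1$. It is invariant under $A_1$ and generates a subalgebra isomorphic to $\mathfrak{su}(2)$, which meets $\h$ in a line. The corresponding orbit map is an immersion of $S^2$ into $M$ with $J$-invariant tangent planes. This gives a holomorphic sphere in $M$, contrary to hyperbolicity.

Therefore $H=K$, and $M$ is a Riemannian symmetric space of non-compact type. On such a space every $G$-invariant tensor field is parallel. Hence $J$ is integrable, and every invariant Hermitian metric is K\"ahler. So $M$ is a Hermitian symmetric space of non-compact type, and thus a bounded symmetric domain (see \cite[Chapter VIII]{He}). \qed

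\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

In real dimension four we can describe the hyperbolic left-invariant structures themselves. The Lie algebras that occur are the four-dimensional Frobenius algebras, which are listed in \cite{CV}.

\begin{proposition}
A left-invariant almost complex structure $J$ on a connected four-dimensional Lie group $G$ is hyperbolic if and only if there is $\psi\in\g^*$ with $\psi([x,Jx])>0$ for all $x\ne0$.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma \ref{tame} with $\alpha=-\psi\circ\theta$. Conversely, let $J$ be hyperbolic. By Theorem \ref{main}, $\g$ has trivial center. A non-solvable four-dimensional Lie algebra has a center, so $\g$ is solvable. Thus $\n:=[\g,\g]$ is nilpotent, of dimension at most three.

The bivectors $x\wedge Jx$ span a four-dimensional space $\Lambda$. We identify it with the space of Hermitian $2\times2$ matrices, so that these bivectors form the boundary of the positive semi-definite cone $\mathcal C$. The bracket defines a linear map $b:\Lambda\to\n$. By Lemma \ref{flat}, $\ker b$ contains no non-zero boundary point of $\mathcal C$. If $\ker b\cap\mathcal C=0$, then $b(\mathcal C)$ is a closed cone without lines, and any $\psi$ positive on $b(\mathcal C)\setminus\{0\}$ is as required.

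Otherwise $\ker b$ is a line through the interior of $\mathcal C$. We show that this is impossible. In this case $\dim\n=3$, and $\mathcal D:=\n\cap J\n$ is a plane. Since $[x,Jx]\ne0$ for $x\ne0$, the algebra $\n$ is the Heisenberg algebra, and its center $\RR e$ does not lie in $\mathcal D$. The line $\RR e$ is an ideal of $\g$, so after rescaling $e$ we have $[Je,e]=e$. For a suitable Hermitian norm on $\mathcal D$,
$$
[Jx,x]=\pm|x|^2e,\qquad[Je,x]=Dx+\ell(x)e,\qquad x\in\mathcal D,
$$
where $D\in\operatorname{End}(\mathcal D)$ and $\ell\in\mathcal D^*$. The kernel of $b$ is spanned by $x\wedge Jx\mp e\wedge Je$ with $|x|=1$. As it is definite, $[Jx,x]=-|x|^2e$.

Since $\ad(Je)$ is a derivation of $\n$, the trace of $D$ is $1$. Thus $D$ has an eigenvalue with real part at least $1/2$. Hence there is $x_0\in\mathcal D\setminus\{0\}$ such that $x(y):=y^{-D}x_0$ satisfies $|x(y)|\le Cy^{-1/2}$ for $y\ge1$. Consider the problem
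$$
\ddot y=y\,|x(y)|^2-\ell(x(y))\,\dot y,\qquad y(0)=1,\quad\dot y(0)=0 .
$$
Every critical point of $y$ is a strict minimum, so $y\ge1$. It follows that $|\ddot y|\le C'(1+|\dot y|)$, and the solution exists for all $t\in\RR$.

Put $r:=\dot y/y$ and $\xi:=x(y)+re$. Then
$$
\dot\xi=-rDx+\bigl(|x|^2-r\ell(x)-r^2\bigr)e=[\xi,J\xi].
$$
Let $g:\RR\to G$ solve $g^{-1}\dot g=J\xi$ with $g(0)=1$. Then $\Ad(g(t))\xi(t)=\xi(0)$ for all $t$. The map $f(s+it):=\exp(s\xi(0))\,g(t)$ therefore satisfies $f^{-1}f_s=\xi$ and $f^{-1}f_t=J\xi$. It is an entire curve, contrary to hyperbolicity.
\end{proof}

\end{document}
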